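\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

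\title{Long-term dynamics of measure-valued mass evolution problems with flux boundary conditions: generic convergence to finitely many clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove generic convergence to equilibrium for measure-valued continuity equations whose velocity is a solution-dependent gradient. The state space is compact and of arbitrary dimension. At its boundary, mass may slide, or be stopped and absorbed. For every smooth interaction and every bound on the mass, there is an open and dense set of external potentials for which \emph{every} solution converges to a single stationary state. This state is a sum of Dirac masses, and their number is bounded independently of the initial measure. Without an external potential, we obtain the same conclusion for generic even interaction potentials, when the boundary is absorbing or is not reached. For gradient velocities, this gives a generic answer to the question on long-term dynamics in \cite{EHM16}. No convexity, analyticity or \L ojasiewicz inequality is used.
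\end{abstract}

\section{Introduction}

Evolution equations for measures treat a finite group of individuals and a continuous density within one framework. They are used for swarms, crowds and structured populations \cite{CCR11,CPT14,GLMC10}, and lately for wide neural networks and attention layers \cite{CB18,CLPR25}. Many such systems live in a bounded region, at whose boundary mass accumulates or is lost. Evers, Hille and Muntean \cite{EHM15,EHM16} developed a well-posedness theory for
\begin{equation}\label{eq:main}
\partial_t\mu_t+\dv\bigl(v[\mu_t]\,\mu_t\bigr)=f\,\mu_t
\end{equation}
on $[0,1]$. In their model the flow is stopped at the end points, the right-hand side can remove mass, and the velocity may come from interactions, as in $v[\mu]=K*\mu$. The last question raised in \cite[\S5.3]{EHM16} is what solutions do in the long run, for different initial conditions.

We study this question in any dimension, for $f\le0$ and velocities such as
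\begin{equation}\label{eq:agg}
v[\mu]=-\nabla V-\nabla W*\mu ,
\end{equation}
with $W$ even. On the interval this includes every smooth odd kernel $K$. The system then dissipates an energy, and it is not hard to see that solutions accumulate only at stationary states. The difficulty is to decide whether a solution has \emph{one} limit, or keeps drifting along a family of stationary states.

For a gradient system in finite dimensions there are two classical answers. A generic energy has isolated critical points, and an analytic energy satisfies \L ojasiewicz's inequality \cite{Loj63}. Neither carries over to measures. Already for $W=0$ and a Morse function $V$, every measure on the critical points of $V$ is stationary. So stationary states are not isolated, and their energies fill an interval, which rules out a \L ojasiewicz inequality. Chen, Lin, Polyanskiy and Rigollet \cite{CLPR25} exhibit this obstruction for attention dynamics, and point out that convergence to a single limit is unclear there. In the theory of wide networks of Chizat and Bach \cite{CB18}, convergence of the flow is a hypothesis.

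The convergence results known to us rely on additional structure: displacement convexity \cite{CMV03}, a sign condition on the spectrum of the kernel \cite{CCCF26,LR26}, or a particular synchronizing interaction \cite{CLPR25}. Choi, Jeong and Seo \cite{CJS25} treat non-convex analytic potentials, but their method requires diffusion, which makes stationary states smooth and positive. Closest to our setting is the one-dimensional work of Fellner and Raoul \cite{FR10} and Raoul \cite{Rao12}. It identifies finite sums of Dirac masses as the relevant stationary states for regular potentials, proves their local stability under spectral conditions, and shows that solutions approach the set of stationary states. In higher dimension, discreteness of the support is known for minimizers of mildly repulsive energies \cite{BCLR13,CFP17}. We are not aware of an earlier theorem that gives convergence from all initial measures for a dense class of potentials.

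Our approach accepts that stationary states come in families, and shows that a solution cannot move along them. Carrying mass from one cluster to another costs energy, so the cluster masses freeze. It then suffices to know that stationary states consist of finitely many clusters, and that finitely many states have given cluster masses. We derive both properties from singularity theory. The first is not a standard transversality statement, since it concerns all functions $V+W*\mu$ at once, and these form a family of infinite dimension. We obtain it by adding to $V$ a small and rapidly oscillating function. At the scale of the oscillation, the whole family is close to a fixed finite-dimensional space of polynomials.

We do not discuss well-posedness: the results hold for every solution, whether or not it is unique. Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} states Theorems~\ref{thm:V} and~\ref{thm:W} and Corollaries~\ref{cor:rough} and~\ref{cor:poly}. Informally, they say the following.

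\medskip
\noindent\textsc{Theorem.} \emph{Whatever the smooth interaction, an arbitrarily small change of the external potential makes every solution converge to finitely many point clusters, and this behaviour persists under further small changes. If there is no external potential and the boundary absorbs mass, a generic interaction has the same effect.}
\medskip

\noindent The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:disc} discusses the hypotheses and some open problems.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and prepares the algebraic tools for the genericity arguments.

\subsection{Measures and generic sets}

Let $S$ be a compact connected smooth Riemannian manifold of dimension $d\ge1$, whose boundary $\partial S$ may be empty. The main example is the closure of a bounded smooth domain, and we then write $S\subset\R^d$. Charts have a ball, or a half-ball in $\{y_d\ge0\}$, as their image. We put $S_d:=S$ and $S_{d-1}:=\partial S$.

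We write $\CM^+(S)$ for the finite positive Borel measures, $\pair{\mu}{\phi}:=\int\phi\,d\mu$, and
\[
\|\phi\|_{C^1}:=\|\phi\|_\infty+\|\nabla\phi\|_\infty,\qquad
\|\mu\|_*:=\sup\{\pair{\mu}{\phi}:\|\phi\|_{C^1}\le1\}.
\]
This norm is equivalent to the dual bounded Lipschitz norm used in \cite{EHM16}. It metrizes weak convergence on the compact convex set $\CM_R:=\{\mu\in\CM^+(S):\mu(S)\le R\}$.

Let $\mathcal X$ be a separable Fr\'echet space. We call a closed set $\CB\subset\mathcal X$ \emph{thin} if there is a linear map $\Lambda:\R^L\to\mathcal X$ such that $\{s:V+\Lambda s\in\CB\}$ is Lebesgue null for every $V\in\mathcal X$. A set is \emph{negligible} if countably many thin sets cover it. Thin sets are nowhere dense, and they are shy in the sense of \cite{HSY92}. The complement of a negligible set is therefore both residual and prevalent; that is, it contains `almost every' element of $\mathcal X$.

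\subsection{The multiplicity of a zero}

Let $\CP_M$ be the space of real polynomials of degree at most $M$, in a number of variables that is clear from the context. Let $G=(G_1,\dots,G_D)$ be a smooth map of $D$ variables. We identify $G$ with its Taylor series at a point $z$, and define
\[
\mult_zG:=\dim\R[[y]]/(G)\in\{0,1,\dots,\infty\},
\]
where $(G)$ is the ideal generated by the components. For formal series we omit $z$. The multiplicity is unchanged by changes of coordinates, and by multiplication of $G$ with an invertible matrix of smooth functions. Hence it is defined for one-forms on a manifold, also at boundary points. We denote the maximal ideal by $\mm$.

\begin{lemma}\label{lem:mult}
\begin{enumerate}
\item[(i)] We have $\mult G>M$ if and only if $\dim\R[[y]]/((G)+\mm^{M+1})>M$. This condition depends only on the $M$-jet of $G$, and defines a closed algebraic set of $M$-jets.
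\item[(ii)] Suppose that each $G_a$ is a polynomial of the form $c_ay_a^l+{}$terms of degree less than $l$, with $c_a\ne0$. Then $G$ has at most $l^D$ zeros, and $\mult_zG\le l^D$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $d_j:=\dim\R[[y]]/((G)+\mm^j)$. This sequence is nondecreasing, starts at $d_0=0$, and is bounded by $\mult G$. If $d_{M+1}\le M$, then $d_j=d_{j+1}$ for some $j\le M$. Nakayama's lemma gives $\mm^j\subset(G)$, so $\mult G=d_j\le M$. The condition $d_{M+1}>M$ is an upper bound on the rank of the linear map that sends $(q_a)\in\CP_M^D$ to the $M$-jet of $\sum q_aG_a$. It is therefore algebraic.

(ii) By induction on the degree, $\R[y]/(G)$ is spanned by the $l^D$ monomials whose exponents are all less than $l$. Its dimension bounds the number of zeros, and all numbers $d_j$ at every point.
\end{proof}

The next fact is classical in singularity theory. The proof by Kergin interpolation follows an idea used for zeros of random fields in \cite{GS24}.

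\begin{lemma}\label{lem:count}
Let $X$ be a finite product of copies of $S$ and $\partial S$. Let $\mathcal G$ be a $C^\infty$-compact set of one-forms on $X$, all of multiplicity at most $M$ at every point. Then there are $N\in\N$ and a neighbourhood of $\mathcal G$ in which every form has multiplicity at most $M$ everywhere, and has at most $N$ zeros.
\end{lemma}

\begin{proof}
We may assume $\dim X\ge1$. The bound on the multiplicity persists by Lemma~\ref{lem:mult}(i) and compactness. Suppose that the number of zeros is unbounded in every neighbourhood of $\mathcal G$. Then there are forms $G^j$ that converge in $C^M$ to some $G\in\mathcal G$, and that have distinct zeros $z_0^j,\dots,z_M^j$, all converging to one point. Take this point as the origin of a chart with convex image.

With $\Delta_l:=\{s\in[0,1]^l:\sum s_i\le1\}$, the Kergin polynomial
\[
\mathcal K_j\phi(y):=\sum_{l=0}^M\int_{\Delta_l}\nabla^l\phi\Bigl(z^j_0+\sum_{i=1}^ls_i(z^j_i-z^j_0)\Bigr)[y-z^j_0,\dots,y-z^j_{l-1}]\,ds
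\]
lies in $\CP_M$ and agrees with $\phi$ at the points $z_i^j$; see \cite{Ker80,MM80}. If $\phi_j\to\phi$ in $C^M$, the formula shows that $\mathcal K_j\phi_j$ tends to the Taylor polynomial $T\phi\in\CP_M$ of $\phi$ at the origin.

The polynomials in $\CP_M$ that vanish at $z_0^j,\dots,z_M^j$ form a subspace $I_j$ of codimension $M+1$. Along a subsequence, $I_j$ converges to a subspace $I$ of the same codimension. For all polynomials $q_a$ we have $\mathcal K_j(\sum q_aG_a^j)\in I_j$, and hence $T(\sum q_aG_a)\in I$. Lemma~\ref{lem:mult}(i) now gives $\mult_0G>M$, a contradiction.
\end{proof}

\subsection{Jets of large multiplicity}

Tougeron \cite{Tou68} showed that infinite multiplicity is a phenomenon of infinite codimension. We need a version in which several blocks of variables share the same function, and we adapt the usual argument.

Fix a map $\pi:\{1,\dots,n\}\to\{1,\dots,p\}$ and integers $0\le k_i\le d$ with $D:=\sum k_i\ge1$. Write $y=(y_1,\dots,y_n)\in\R^D$, where $y_i\in\R^{k_i}\times\{0\}\subset\R^d$. For a $p$-tuple $g$ of polynomials on $\R^d$ and a formal map $H\in\R[[y]]^D$, put
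\[
\Gamma g(y):=\bigl(\partial_ag_{\pi(i)}(y_i)\bigr)_{i\le n,\;a\le k_i},\qquad
\Sigma_M(H):=\{g\in\CP_{M+1}^p:\mult(\Gamma g+H)>M\}.
\]
By Lemma~\ref{lem:mult}(i), the set $\Sigma_M(H)$ is algebraic and depends only on the $M$-jet of $H$.

\begin{lemma}\label{lem:codim}
The codimension of $\Sigma_M(H)$ in $\CP^p_{M+1}$ tends to infinity with $M$, uniformly in $H$.
\end{lemma}

\begin{proof}
For $M'\ge M$, the truncation $\tau:\CP^p_{M'+1}\to\CP^p_{M+1}$ maps $\Sigma_{M'}(H)$ into $\Sigma_M(H)$. So the codimension is nondecreasing. We show that it grows by at least one when $M'=(M+1)^D$.

Let $g^\circ$ be the tuple all of whose entries equal $x\mapsto\sum_{a=1}^dx_a^{M+2}$. Then $\mult\Gamma g^\circ\le M'$ by Lemma~\ref{lem:mult}(ii). Given $g\in\CP_{M+1}^p$, Lemma~\ref{lem:mult}(i) shows that $\Gamma g^\circ+\lambda^{-1}(\Gamma g+H)$ has multiplicity at most $M'$ for large $\lambda$. Hence $g+\lambda g^\circ\in\tau^{-1}(g)\setminus\Sigma_{M'}(H)$. Thus $\Sigma_{M'}(H)$ meets each fibre of $\tau$ in a proper algebraic subset, and
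\[
\dim\Sigma_{M'}(H)\le\dim\Sigma_M(H)+\dim\ker\tau-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:null}
Suppose that $\Sigma_M(H)$ has codimension greater than $q$ for every $H$. Let $C\subset\R^q$. Let the point $z(c)\in(\R^d)^p$ and the $M$-jet $h(c)$ be Lipschitz functions of $c\in C$. Then the set
\[
\bigl\{g\in\CP_{M+1}^p:\ \bigl(g_b(z_b(c)+\cdot\,)\bigr)_{b\le p}\in\Sigma_M(h(c))\text{ for some }c\in C\bigr\}
\]
is Lebesgue null.
\end{lemma}

\begin{proof}
The pairs $(h,g)$ with $g\in\Sigma_M(h)$ form an algebraic set. By $C^1$ cell decomposition \cite[Chapter~7, \S3]{vdD98}, this set is a finite union of images of $C^1$ maps $(h,s)\mapsto(h,\beta(h,s))$, defined on sets $A\times(0,1)^l$. Here $A$ is a $C^1$ submanifold of the jet space, and $l$ is the dimension of the fibres of the cell. By hypothesis, $q+l<\dim\CP^p_{M+1}$.

Every $g$ in the set under consideration is the translate by $-z(c)$ of some $\beta(h(c),s)$. This translate is a locally Lipschitz function of $(c,s)$ on a subset of $\R^{q+l}$, so its image is null.
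\end{proof}

\section{Velocity fields of gradient type: main results}\label{sec:main}

We allow interactions that are more general than \eqref{eq:agg}.

\begin{assumption}[Assumptions on the interaction]\label{ass:U}
The maps $U:\CM^+(S)\to C^\infty(S)$ and $F:\CM^+(S)\to\R$ satisfy:
\begin{enumerate}
\item[(i)] $U$ is continuous on $\CM_R$ for every $R>0$;
\item[(ii)] $F(\nu)-F(\mu)=\int_0^1\pair{\nu-\mu}{U[\mu+\theta(\nu-\mu)]}\,d\theta$ for all $\mu,\nu$;
\item[(iii)] for each $n$, the function $(m,x_1,\dots,x_n,x)\mapsto U[\sum m_i\delta_{x_i}](x)$ is smooth on $[0,\infty)^n\times S^{n+1}$.
\end{enumerate}
We say that $U$ has \emph{finite rank} if its values lie in a finite-dimensional space.
\end{assumption}

\begin{example}
For any smooth symmetric $W$ on $S\times S$, one can take $U[\mu]=\int W(\cdot,y)\,d\mu(y)$ and $F(\mu)=\frac12\iint W\,d\mu\,d\mu$. Polynomial kernels have finite rank. So does the interaction given by $F(\mu)=\ell(\pair{\mu}{\Phi_1},\dots,\pair{\mu}{\Phi_q})$ with smooth $\ell$ and $\Phi_j$. The latter describes a wide two-layer network trained on finitely many data.
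\end{example}

Given an external potential $V$, we put
\[
\Psi[\mu]:=V+U[\mu],\qquad v[\mu]:=-\nabla\Psi[\mu],\qquad E(\mu):=\pair{\mu}{V}+F(\mu).
\]
Let $\Pi(x)$ be the identity at interior points, and the orthogonal projection onto $T_x\partial S$ at boundary points. The \emph{critical set} of a function $\psi$ is $\Cr\psi:=\{x\in S:\Pi(x)\nabla\psi(x)=0\}$. A measure $\mu$ is \emph{stationary} if it is concentrated on $\Cr\Psi[\mu]$.

\begin{definition}[Solution of \eqref{eq:main}]\label{def:sol}
A weakly continuous curve $\mu:[0,\infty)\to\CM^+(S)$ is a \emph{solution} if there are a bounded Borel vector field $w_t(x)$ and a bounded Borel function $f_t(x)\le0$ with the following properties. For all $\phi\in C^1(S)$ and $s\le t$,
\begin{equation}\label{eq:weak}
\pair{\mu_t-\mu_s}{\phi}=\int_s^t\pair{\mu_\tau}{w_\tau\cdot\nabla\phi+f_\tau\phi}\,d\tau .
\end{equation}
Moreover, $w_t=v[\mu_t]$ in the interior of $S$, and
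\begin{equation}\label{eq:wall}
\int_0^\infty\!\!\int_{\partial S}\bigl|w_t-\Pi v[\mu_t]\bigr|\,d\mu_t\,dt<\infty .
\end{equation}
We call the wall \emph{transient} for this solution if $\int_0^\infty\mu_t(\partial S)\,dt<\infty$.
\end{definition}

Taking $\phi=1$ shows that the total mass is nonincreasing, and that
\begin{equation}\label{eq:loss}
\int_0^\infty\pair{\mu_t}{|f_t|}\,dt\le\mu_0(S).
\end{equation}
The absorption rate $f$ may be discontinuous, and it may depend on the solution. The usual boundary conditions are covered by the next lemma.

\begin{lemma}\label{lem:bc}
\begin{enumerate}
\item[(i)] Condition \eqref{eq:wall} holds if there is an $a>0$ such that, at each time and each boundary point, either $w=\Pi v$ or $f\le-a$. If $f\le-a$ on all of $\partial S$, the wall is transient.
\item[(ii)] Suppose that \eqref{eq:weak} holds with $w_\tau=v[\mu_\tau]$ for all smooth $\phi$ with vanishing normal derivative. Then $\mu$ is a solution, with $w=\Pi v$.
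\item[(iii)] Let $S=[0,1]$, let $v$ also satisfy \cite[Assumption~3.1]{EHM16}, and let $f\le0$ be Lipschitz. Then the positive mild solutions of \cite{EHM16} are solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:loss}.

For (ii), let $\phi$ be smooth and let $\sigma$ be the distance to $\partial S$. Choose a smooth $\vartheta$ with support in $[0,1)$, $\vartheta(0)=0$ and $\vartheta'(0)=1$. For small $\eps$, the function $\phi_\eps:=\phi-\eps\,\vartheta(\sigma/\eps)\,\nabla\phi\cdot\nabla\sigma$ is smooth and has vanishing normal derivative. As $\eps\to0$, we have $\phi_\eps\to\phi$ and $\nabla\phi_\eps\to\Pi\nabla\phi$, pointwise and boundedly. This gives \eqref{eq:weak} with $w=\Pi v$, and by density it holds for all $\phi\in C^1(S)$.

Part (iii) is essentially the result of \cite{Eve16}. A mild solution is a locally uniform limit of Euler approximations. On each time step these move mass along the stopped flow $\Phi_t$ of a frozen velocity $v_j$, while the mass decays at rate $|f|$; see \cite[(5.1)]{EHM16}. If $\phi'(0)=\phi'(1)=0$, then $\frac{d}{dt}\phi(\Phi_t(x))=(v_j\phi')(\Phi_t(x))$, both before and after stopping. So the approximations satisfy the identity in (ii) with the frozen velocities, and it passes to the limit.
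\end{proof}

Part (ii) includes the no-flux condition of \cite{CSW16}, in which the outward normal part of the velocity is removed. Part (i) includes rooms with exits. It also includes the stopped flow in higher dimension proposed in \cite[Remark~2.3]{EHM16}, whenever the wall absorbs mass.

Our main result is the following.

\begin{theorem}[Generic convergence]\label{thm:V}
Let Assumption~\ref{ass:U} hold and let $R>0$. There is an open and dense set $\CO\subset C^\infty(S)$ with the following property. For each $V\in\CO$ there is an $N\in\N$ such that every solution with $\mu_0(S)\le R$ converges to a stationary state with at most $N$ atoms:
\[
\lim_{t\to\infty}\Bigl\|\mu_t-\sum_{i=1}^nm_i\delta_{x_i}\Bigr\|_*=0,\qquad 0\le n\le N .
\]
If $U$ has finite rank, then the complement of $\CO$ is also negligible.
\end{theorem}

In particular, the number of clusters formed by a particle system is bounded independently of the number of particles. If $S\subset\R^d$, then polynomials are dense in $C^\infty(S)$, so the polynomials in $\CO$ are dense as well.

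The second theorem concerns pure convolution, as in \cite[Example~3.2]{EHM16}. Here translation invariance produces additional families of stationary states, and only the kernel can be perturbed.

\begin{theorem}[No external potential]\label{thm:W}
Let $S\subset\R^d$, and let $B$ be a closed ball centred at the origin that contains $S-S$ in its interior. Let $\mathcal X$ be the space of even functions in $C^\infty(B)$. There are an open and dense set $\CO'\subset\mathcal X$ and a negligible set $\CB\subset\mathcal X$ with the following property. For each $W\in\CO'\setminus\CB$ there is an $N\in\N$ such that, for $v[\mu]=-\nabla W*\mu$, the following solutions converge to a stationary state with at most $N$ atoms:
\begin{enumerate}
\item[(a)] every solution for which the wall is transient;
\item[(b)] if $S=[0,1]$, every positive mild solution of \cite{EHM16} with $f=0$.
\end{enumerate}
\end{theorem}

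Case (a) contains the mild solutions of \cite{EHM16} with $f\le0$ and $f(0),f(1)<0$. It also contains the solutions of the aggregation equation on $\R^d$ whose support stays in a compact subset of the interior of $S$.

Generic convergence does not require infinite smoothness.

\begin{corollary}[Potentials of finite smoothness]\label{cor:rough}
Let $1\le r<\infty$. Consider pairs $(V,W)\in C^r(S)\times C^r(S\times S)$ with $W$ symmetric, and $U[\mu]=\int W(\cdot,y)\,d\mu(y)$. For a residual set of such pairs, every solution converges to a stationary state.
\end{corollary}

The method also gives an explicit class, for which no perturbation is needed.

\begin{corollary}[Polynomial potentials]\label{cor:poly}
Let $S\subset\R^d$ and $l\ge2$. Let $W(x,y)$ be a symmetric polynomial of total degree less than $l$, and let $V=\sum_ac_ax_a^l+{}$a polynomial of degree less than $l$, with all $c_a\ne0$. Then every solution with transient wall converges to a stationary state with at most $(l-1)^d$ atoms. If $d=1$, every solution converges, and the limit has at most $l+1$ atoms.
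\end{corollary}

All four results rest on the same mechanism. Near a stationary state with isolated critical points, the flux between clusters is bounded by the energy dissipation, which is integrable in time. A solution that does not converge therefore accumulates at infinitely many stationary states with the same cluster masses. We then show that generic potentials do not allow this.

\section{Proofs of Theorems \ref{thm:V} and \ref{thm:W}, and of Corollaries \ref{cor:rough} and \ref{cor:poly}}\label{sec:proofs}

We begin with the dynamical part, which leads to Proposition~\ref{prop:crit}. In this part we use only that $V\in C^1(S)$, that $U:\CM_R\to C^1(S)$ is continuous, and Assumption~\ref{ass:U}(ii).

Consider a solution with values in $\CM_R$. By \eqref{eq:weak}--\eqref{eq:loss} there is a nonnegative $h\in L^1(0,\infty)$ such that
\begin{equation}\label{eq:defect}
\Bigl|\pair{\mu_t-\mu_s}{\phi}+\int_s^t\pair{\mu_\tau}{\Pi\nabla\Psi[\mu_\tau]\cdot\nabla\phi}\,d\tau\Bigr|\le\|\phi\|_{C^1}\int_s^th(\tau)\,d\tau
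\end{equation}
for all $\phi\in C^1(S)$. If the wall is transient, then \eqref{eq:defect} also holds with $\Pi$ replaced by the identity, for a larger integrable $h$. Everything up to and including Proposition~\ref{prop:crit} remains valid if this replacement is made throughout, also in the definitions of critical sets and stationary states. We call this the \emph{free version}.

Define the dissipation $\CD(\mu):=\pair{\mu}{|\Pi\nabla\Psi[\mu]|^2}$, which vanishes exactly at stationary states. For $\psi\in C^1(S)$ the function $|\Pi\nabla\psi|$ is lower semicontinuous. Consequently,
\begin{equation}\label{eq:lsc}
\pair{\nu}{|\Pi\nabla\psi|^2}\le\liminf_{j\to\infty}\pair{\nu_j}{|\Pi\nabla\psi_j|^2}
\quad\text{if $\nu_j\to\nu$ in $\CM_R$ and $\psi_j\to\psi$ in $C^1(S)$.}
\end{equation}
Let $\omega\subset\CM_R$ be the set of accumulation points of $\mu_t$ as $t\to\infty$. It is nonempty and compact, and the solution converges if and only if $\omega$ is a single point.

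\begin{lemma}\label{lem:omega}
We have $\int_0^\infty\CD(\mu_t)\,dt<\infty$. All elements of $\omega$ are stationary, and they have the same energy.
\end{lemma}

\begin{proof}
By Assumption~\ref{ass:U}(ii),
\[
E(\mu_t)-E(\mu_s)=\pair{\mu_t-\mu_s}{\psi_{s,t}},\qquad \psi_{s,t}:=\int_0^1\Psi[\mu_s+\theta(\mu_t-\mu_s)]\,d\theta .
\]
Apply \eqref{eq:defect} with $\phi=\psi_{s,t}$ on each interval of a partition, and sum. As the mesh tends to zero, $\psi_{s,t}-\Psi[\mu_\tau]\to0$ in $C^1(S)$, uniformly for $\tau\in[s,t]$. We obtain
\[
\Bigl|E(\mu_t)-E(\mu_s)+\int_s^t\CD(\mu_\tau)\,d\tau\Bigr|\le C\int_s^th(\tau)\,d\tau .
\]
The energy is continuous on $\CM_R$, and hence bounded. So $\CD(\mu_t)$ is integrable and $E(\mu_t)$ converges.

Let $\mu_{t_j}\to\nu$ with $t_j\to\infty$. Choose $s_j\in[t_j,t_j+1]$ with $\CD(\mu_{s_j})\to0$. By \eqref{eq:defect},
\[
\|\mu_{s_j}-\mu_{t_j}\|_*\le\int_{t_j}^{t_j+1}\Bigl(\sqrt{R\,\CD(\mu_\tau)}+h(\tau)\Bigr)d\tau\to0 .
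\]
Hence $\CD(\nu)=0$ by \eqref{eq:lsc}.
\end{proof}

Write $\mathbb B(\mu_*,\rho):=\{\nu\in\CM_R:\|\nu-\mu_*\|_*\le\rho\}$. We say that $\phi\in C^1(S)$ is \emph{locked} on this ball, for the given solution, if
\[
\int_{\{t:\ \mu_t\in\mathbb B(\mu_*,\rho)\}}\bigl|\pair{\mu_t}{\Pi\nabla\Psi[\mu_t]\cdot\nabla\phi}\bigr|\,dt<\infty .
\]

\begin{lemma}\label{lem:exit}
Suppose that $\omega$ contains a point $\mu'$ with $\|\mu'-\mu_*\|_*<\rho$, and a point outside $\mathbb B(\mu_*,\rho)$. Then there is a $\nu\in\omega$ such that $\|\nu-\mu_*\|_*=\rho$, and $\pair{\nu}{\phi}=\pair{\mu'}{\phi}$ for every $\phi$ that is locked on $\mathbb B(\mu_*,\rho)$.
\end{lemma}

\begin{proof}
Choose $s_j\to\infty$ with $\mu_{s_j}\to\mu'$ and $\|\mu_{s_j}-\mu_*\|_*<\rho$. Let $t_j$ be the first time after $s_j$ at which $\|\mu_t-\mu_*\|_*=\rho$. It is finite by the second hypothesis. Let $\nu$ be an accumulation point of $(\mu_{t_j})$. On $[s_j,t_j]$ the solution stays in the ball. So for locked $\phi$, \eqref{eq:defect} bounds $|\pair{\mu_{t_j}-\mu_{s_j}}{\phi}|$ by the tail of a convergent integral.
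\end{proof}

\begin{lemma}[Cluster masses are locked]\label{lem:lock}
Let $\mu_*=\sum_{i=1}^nm_i\delta_{z_i}\in\CM_R$, with $n\ge1$ distinct atoms and positive masses. Suppose that $\Cr\Psi[\mu_*]$ is finite. Then there are $\rho_0>0$ and $\phi_1,\dots,\phi_n\in C^1(S)$, with $\pair{\mu_*}{\phi_i}=m_i$, such that:
\begin{enumerate}
\item[(i)] each $\phi_i$ is locked on $\mathbb B(\mu_*,\rho_0)$, for every solution of every system $\widetilde\Psi$ of the type above with $\sup_{\nu\in\CM_R}\|\widetilde\Psi[\nu]-\Psi[\nu]\|_{C^1}\le\rho_0$;
\item[(ii)] if $\nu\in\mathbb B(\mu_*,\rho_0)$ is supported on at most $n$ points, then it has exactly $n$ atoms, and their masses are $\pair{\nu}{\phi_1},\dots,\pair{\nu}{\phi_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r>0$ so small that the closed balls of radius $2r$ around the $z_i$ are disjoint, and contain no point of $\Cr\Psi[\mu_*]$ other than their centres. Let $\phi_i$ equal $1$ within distance $r$ of $z_i$, and $0$ beyond distance $2r$. By lower semicontinuity, $|\Pi\nabla\Psi[\mu_*]|\ge2c$ on the supports of the $\nabla\phi_i$, for some $c>0$.

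If $\rho_0$ is small, then $|\Pi\nabla\widetilde\Psi[\nu]|\ge c$ on these supports for all $\nu\in\mathbb B(\mu_*,\rho_0)$. Therefore
\[
\bigl|\pair{\nu}{\Pi\nabla\widetilde\Psi[\nu]\cdot\nabla\phi_i}\bigr|\le c^{-1}\|\nabla\phi_i\|_\infty\,\pair{\nu}{|\Pi\nabla\widetilde\Psi[\nu]|^2},
\]
and (i) follows from Lemma~\ref{lem:omega}. After decreasing $\rho_0$, every $\nu\in\mathbb B(\mu_*,\rho_0)$ gives positive mass to each of the $n$ open balls of radius $r$. This implies (ii).
\end{proof}

\begin{proposition}[Convergence criterion]\label{prop:crit}
Suppose that, for some $N\in\N$:
\begin{enumerate}
\item[(H1)] $\Cr\Psi[\mu]$ has at most $N$ points, for every $\mu\in\CM_R$;
\item[(H2)] for every $n\le N$ and every $m\in(0,R]^n$, only finitely many stationary states have the form $\sum m_i\delta_{x_i}$.
\end{enumerate}
Then every solution in $\CM_R$ converges to a stationary state with at most $N$ atoms.

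More generally, let $\Psi_j$ be systems with $\sup_{\nu\in\CM_R}\|\Psi_j[\nu]-\Psi[\nu]\|_{C^1}\to0$. If $\omega_j$ is the limit set of a solution in $\CM_R$ for $\Psi_j$, then $\diam\omega_j\to0$.
\end{proposition}

\begin{proof}
The first statement follows from the second one, applied to a constant sequence, together with Lemma~\ref{lem:omega} and (H1).

Suppose that $\diam\omega_j>\eps>0$ along a subsequence. We may assume that $\omega_j$ converges in the Hausdorff distance to a compact set $\omega_\infty$. By Lemma~\ref{lem:omega} and \eqref{eq:lsc}, its elements are stationary for $\Psi$. By (H1), each is supported on at most $N$ points. Choose $\mu_*\in\omega_\infty$ with the \emph{largest} number $n$ of atoms. Since $\diam\omega_\infty\ge\eps$, we have $n\ge1$. Let $m_i$, $\phi_i$ and $\rho_0$ be as in Lemma~\ref{lem:lock}, and choose $\mu^j\in\omega_j$ with $\mu^j\to\mu_*$.

Fix $0<\rho<\min(\rho_0,\eps/2)$. The set $\omega_j$ is not contained in $\mathbb B(\mu_*,\rho)$. For large $j$, Lemmas~\ref{lem:exit} and~\ref{lem:lock}(i) give $\nu^j\in\omega_j$ with $\|\nu^j-\mu_*\|_*=\rho$ and $\pair{\nu^j}{\phi_i}=\pair{\mu^j}{\phi_i}$. An accumulation point $\nu_\rho\in\omega_\infty$ of $(\nu^j)$ satisfies
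\[
\|\nu_\rho-\mu_*\|_*=\rho,\qquad\pair{\nu_\rho}{\phi_i}=m_i\quad(i=1,\dots,n).
\]
By the choice of $\mu_*$, it is supported on at most $n$ points. By Lemma~\ref{lem:lock}(ii), its masses are $m_1,\dots,m_n$. Different values of $\rho$ give different states, which contradicts (H2).
\end{proof}

We now show that (H1) and (H2) hold generically.

\begin{proof}[Proof of Theorem~\ref{thm:V}]
\emph{Step 1: finitely many critical points.}
The set $\Cr\psi$ is the union of the zero sets of the one-forms $d(\psi|_{S_k})$, for $k=d$ and $k=d-1$. The set $S_0$ is finite, so we need only consider $k\ge1$. Let $Q\subset S_k$ be a compact set inside one chart of $S$. Define $\CO_Q$ to be the set of $V$ for which there is an $M$ with
\[
\mult_z d\bigl((V+U[\mu])|_{S_k}\bigr)\le M\qquad\text{for all }z\in Q,\ \mu\in\CM_R .
\]
By Assumption~\ref{ass:U}(i), the set $U(\CM_R)$ is compact in $C^\infty(S)$. So $\CO_Q$ is open, by Lemma~\ref{lem:mult}(i).

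To prove density, fix $V$ and an integer $r\ge1$. We work with polynomials in $k$ variables. By Lemma~\ref{lem:codim}, with $n=p=1$, $H=0$ and $k$ in place of $d$, there is an $M\ge r$ such that
\[
\Sigma:=\{q\in\CP_{M+1}:\mult_0\nabla q>M\}
\]
has codimension greater than $k+\dim\CP_r$. Let $Z$ be the closure of $\Sigma+\CP_r$. It is semialgebraic, and taking the closure of a semialgebraic set does not increase its dimension. So $Z$ is a finite union of submanifolds of codimension greater than $k$. Moreover, $Z+\CP_r=Z$.

For a smooth function $g$, let $T_\xi g\in\CP_{M+1}$ be the Taylor polynomial of $g(\xi+\cdot\,)$ at the origin. Thom's jet transversality theorem \cite[Chapter~II, \S4]{GG73}, applied on the $k$-dimensional torus, gives a smooth periodic $g$ on $\R^k$ with $T_\xi g\notin Z$ for all $\xi$. By periodicity,
\begin{equation}\label{eq:gap}
\gamma:=\inf_{\xi\in\R^k}\operatorname{dist}(T_\xi g,Z)>0 .
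\end{equation}
Let $\zeta$ be a smooth cutoff function, supported in the chart and equal to $1$ near $Q$. Let $x'$ denote the first $k$ coordinates of $x$, and put
\[
V_\eta(x):=V(x)+\eta^r\,\zeta(x)\,g(x'/\eta).
\]
Then $V_\eta\to V$ in $C^{r-1}(S)$ as $\eta\to0$.

For $z\in Q$ and $\mu\in\CM_R$, consider the function $y\mapsto\eta^{-r}(V_\eta+U[\mu])(z+\eta y)$ of $k$ variables. Its Taylor polynomial of degree $M+1$ at the origin has the form
\begin{equation}\label{eq:rescaled}
T_{z'/\eta}\,g+P+O(\eta),\qquad P\in\CP_r .
\end{equation}
Indeed, the terms of degree $j>r$ that come from $V+U[\mu]$ carry a factor $\eta^{j-r}$, and the derivatives of $V+U[\mu]$ are bounded uniformly in $z$ and $\mu$. The polynomial $P$ may be large, but this is harmless because $Z+\CP_r=Z$. By \eqref{eq:gap}, the polynomial \eqref{eq:rescaled} lies outside $Z\supset\Sigma$ for small $\eta$, uniformly in $z$ and $\mu$. Rescaling does not change the multiplicity, so $V_\eta\in\CO_Q$. As $r$ was arbitrary, $\CO_Q$ is dense in $C^\infty(S)$.

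Cover $S$ and $\partial S$ by finitely many sets $Q$, and let $\CO_1$ be the intersection of the corresponding $\CO_Q$. This set is open and dense. By Lemma~\ref{lem:count}, each $V\in\CO_1$ has a neighbourhood on which (H1) holds with one and the same $N$.

\smallskip
\emph{Step 2: finitely many states with given masses.}
For $n\ge1$ and $k\in\{d-1,d\}^n$, put $X_k:=S_{k_1}\times\dots\times S_{k_n}$. For $m\in[0,R]^n$, define a one-form on $X_k$ by
\[
G_{V,m}(x):=\Bigl(d\bigl(\Psi[\mu]|_{S_{k_i}}\bigr)(x_i)\Bigr)_{i\le n},\qquad\text{where }\mu=\sum_jm_j\delta_{x_j}.
\]
It is smooth in $(x,m)$ by Assumption~\ref{ass:U}(iii). Every stationary state $\sum m_i\delta_{x_i}$ gives a zero of $G_{V,m}$, if we take $k_i=d-1$ for the atoms on $\partial S$ and $k_i=d$ for the others. We allow coinciding points and vanishing masses, so that $X_k\times[0,R]^n$ is compact. If $\dim X_k=0$ there is nothing to prove, and we omit such $k$.

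By Lemma~\ref{lem:codim}, we can choose $M$ such that $\Sigma_M(H)$ has codimension greater than $nd+n$, for all $H$ and all surjections $\pi$ from $\{1,\dots,n\}$ onto a set $\{1,\dots,p\}$. Put
\[
\CO_{n,k}:=\{V:\ \mult_xG_{V,m}\le M\text{ for all }(x,m)\in X_k\times[0,R]^n\}.
\]
This set is open by compactness. For $V\in\CO_{n,k}$, each $G_{V,m}$ has finitely many zeros, by Lemma~\ref{lem:count}. We claim that the complement of $\CO_{n,k}$ is negligible.

Sort the points of $X_k$ according to which of their components coincide. In this way $X_k\times[0,R]^n$ becomes a countable union of compact sets $C$ of the following kind. There are a surjection $\pi$ and disjoint compact sets $Q_1,\dots,Q_p$, each inside a chart, such that every $(x,m)\in C$ satisfies $x_i=z_{\pi(i)}$ with $z_b\in Q_b$. Let $\CB_C$ be the closed set of those $V$ for which $\mult_xG_{V,m}>M$ at some $(x,m)\in C$.

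Choose cutoff functions $\zeta_b$, supported in the chart of $Q_b$, that equal $1$ near $Q_b$ and vanish near the other sets $Q_{b'}$. For $g\in\CP_{M+1}^p$ put $\Lambda g:=\sum_b\zeta_bg_b$, where $g_b$ is read in the chart of $Q_b$. In coordinates centred at $x$, the Taylor series of $G_{V+\Lambda g,m}$ is
\[
\Gamma\bigl(g_b(z_b+\cdot\,)\bigr)_{b\le p}+H_{z,m},
\]
where $H_{z,m}$ is the Taylor series of $G_{V,m}$. The $M$-jet of $H_{z,m}$ is Lipschitz in the at most $nd+n$ variables $(z,m)$. By Lemma~\ref{lem:null}, $V+\Lambda g\notin\CB_C$ for almost every $g$. So $\CB_C$ is thin, and the claim follows.

\smallskip
\emph{Step 3: conclusion.}
Let $\CO$ be the interior of the set of $V$ that satisfy (H1) and (H2) for some $N$. By Proposition~\ref{prop:crit}, its elements have the asserted property.

Let $V\in\CO_1\cap\bigcap_{n,k}\CO_{n,k}$. On a neighbourhood of $V$, (H1) holds with a fixed $N$. Intersect this neighbourhood with the finitely many open sets $\CO_{n,k}$ that have $n\le N$. On the result, (H2) holds too. Hence
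\[
\CO\supset\CO_1\cap\bigcap_{n,k}\CO_{n,k},
\]
and $\CO$ is dense by Baire's theorem.

Finally, let $U$ have finite rank. Then the argument of Step~2 applies to $\CO_Q$ as well. One takes $n=p=1$, with the finite-dimensional parameter $(z,u)\in Q\times U(\CM_R)$, and with $H$ the Taylor series of $d((V+u)|_{S_k})$ at $z$. It shows that the complement of $\CO_Q$ is contained in a thin set. So the complement of $\CO$ is negligible.
\end{proof}

In the next proof we replace (H2) by a weaker property. It uses the fact that all elements of $\omega$ have the same energy.

\begin{proof}[Proof of Theorem~\ref{thm:W}]
We use the free version in case (a), and the projection $\Pi$ in case (b).

\smallskip
\emph{Step 1: finitely many critical points.}
Let $\CO'$ be the set of $W$ for which there is an $M$ such that $\mult_x\nabla(W*\mu)\le M$ for all $x\in S$ and all probability measures $\mu$ on $S$. It is open by compactness. Let
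\[
W=q+\eps\sum_{a=1}^dx_a^{2l},
\]
where $\eps\ne0$ and $q$ is an even polynomial of degree less than $2l$. Then $\partial_a(W*\mu)=2l\eps\,x_a^{2l-1}+{}$terms of lower degree, so $W\in\CO'$ by Lemma~\ref{lem:mult}(ii). Such functions are dense in $\mathcal X$. For $W\in\CO'$, Lemma~\ref{lem:count} and homogeneity in $\mu$ give an $N$ that bounds the number of points of $\Cr(W*\mu)$ for all $\mu\ne0$. In case (b) this count includes the two end points.

\smallskip
\emph{Step 2: finitely many shapes.}
We construct a negligible set $\CB$ such that the following holds for $W\notin\CB$:
\begin{equation}\label{eq:shapes}
\parbox{0.84\textwidth}{\emph{the stationary states with $n$ atoms, given masses and given energy form finitely many classes under translation.}}
\end{equation}
This is trivial for $n=1$, so let $n\ge2$. Put $E_m(x):=\frac12\sum_{i,j}m_im_jW(x_i-x_j)$. After a translation, a stationary state of the free version is a critical point of $E_m$ on the affine space $A=\{x_1=0\}$. The same is true in case (b) if at most one atom lies on $\partial S$, because $\sum_i\partial_{x_i}E_m=0$. If both end points carry an atom, then after relabelling the state is a critical point of $E_m$ on $A=\{x_1=0,\ x_n=1\}$.

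Suppose that \eqref{eq:shapes} fails. Then for some $A$, $m$ and $e$ there are infinitely many critical points of $E_m|_A$ with distinct components and with $E_m=e$. Infinitely many differences $x_i-x_j$ occur among them. Put $q:=n+2$. We can choose critical points $x^1,\dots,x^q$ such that each $x^l$ has a difference that does not occur, up to sign, in $x^1,\dots,x^{l-1}$.

List the differences that occur in $X=(x^1,\dots,x^q)$ as $\pm z_1,\dots,\pm z_p$, without repetition. Let $z_{b(l)}$ be the new difference of $x^l$. Record which difference $x^l_i-x^l_j$ equals which $\pm z_b$; there are countably many such patterns. The $X\in A^q$ that satisfy the identities of a pattern form an affine space $A'$, with direction space $L$. Each $z_b$ is an affine function on $A'$, with linear part $\dot z_b:L\to\R^d$. The map $(\dot z_b)_b$ is injective on $L$, because $x_1^l=0$. On $A'$ we have
\[
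E_m(x^l)=\tfrac12W(0)\sum_im_i^2+\sum_b\gamma_{lb}(m)\,W(z_b(X)).
\]
Here $\gamma_{lb}(m)$ is a sum of products $m_im_j$. It is positive if $\pm z_b$ occurs in $x^l$, and zero otherwise. In particular, $\gamma_b:=\sum_l\gamma_{lb}>0$. The triple $(X,m,e)$ therefore satisfies
\begin{align}
\sum_b\gamma_b(m)\,\nabla W(z_b(X))\cdot\dot z_b\xi'&=0&&\text{for all }\xi'\in L,\label{eq:crit}\\
E_m(x^l)&=e&&\text{for }l=1,\dots,q.\label{eq:level}
\end{align}

Cover the possible triples by countably many compact sets $C\subset A'\times(0,\infty)^n\times\R$, on each of which $z_b(X)$ stays in a compact set $Q_b\subset B$. We can do this so that $\{0\}$ and all the sets $Q_b$ and $-Q_b$ are pairwise disjoint. Let $\CB_C$ be the closed set of $W$ for which \eqref{eq:crit}--\eqref{eq:level} has a solution in $C$. Let $\CB$ be the union of all $\CB_C$, over all $n$, $A$ and patterns. It remains to show that $\CB_C$ is thin.

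Let $\zeta_b$ be smooth, equal to $1$ near $Q_b$, and zero near the other sets just listed. For $(\xi,s)\in L\times\R^q$ put
\[
\chi(z):=\sum_b\zeta_b(z)\,(\dot z_b\xi)\cdot z+\sum_{l}s_l\,\zeta_{b(l)}(z),\qquad
\Lambda(\xi,s)(z):=\chi(z)+\chi(-z).
\]
Replace $W$ by $W+\Lambda(\xi,s)$. Equation \eqref{eq:crit} then becomes a linear equation for $\xi$, with the positive definite form $\sum_b\gamma_b\,\dot z_b\xi\cdot\dot z_b\xi'$. It determines $\xi$ as a Lipschitz function on $C$. Next, \eqref{eq:level} is a linear system for $s$ with matrix $(\gamma_{l\,b(l')})_{l,l'}$. This matrix is triangular with positive diagonal, so $s$ is a Lipschitz function on $C$ as well.

Hence the $(\xi,s)$ with $W+\Lambda(\xi,s)\in\CB_C$ lie in a Lipschitz image of $C$. The dimension of $C$ is at most $\dim L+n+1<\dim L+q$, so this image is null.

\smallskip
\emph{Step 3: convergence.}
Let $W\in\CO'\setminus\CB$. If the total mass tends to zero, we are done. Otherwise all elements of $\omega$ are nonzero. By Step~1 and Lemma~\ref{lem:omega}, they have finite critical sets and at most $N$ atoms.

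Suppose that $\omega$ is not a single point, and take $\mu_*\in\omega$ with the largest number $n$ of atoms. Apply Lemmas~\ref{lem:exit} and~\ref{lem:lock} with $\mu'=\mu_*$. For every small $\rho$ we obtain a state $\nu_\rho\in\omega$ at distance $\rho$ from $\mu_*$, with the same cluster masses. All these states have the same energy. By \eqref{eq:shapes}, infinitely many of them are translates of one another.

Since $W$ is even, $\pair{\mu}{\nabla W*\mu}=0$ for every $\mu$. In case (a), the coordinate functions are therefore locked on every ball. So all $\nu_\rho$ have the same centre of mass, and no two of them can be translates. This is a contradiction.

In case (b), at most two translates of a given measure on $[0,1]$ have an atom at an end point. So one of the $\nu_\rho$ has none. We start again with this state as $\mu_*$. It suffices to show that $\phi(x)=x$ is locked on a small ball around $\mu_*$, for then the contradiction of case (a) applies.

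For $s<t$ there is a nondecreasing map $Y:[0,1]\to[0,1]$ that pushes $\mu_s$ forward to $\mu_t$. For the Euler approximations, $Y$ is a composition of stopped flows. These compositions are nondecreasing and uniformly Lipschitz \cite[\S2.2]{EHM16}, so the property passes to the limit by the Arzel\`a--Ascoli theorem. If $\mu_t(\{0\})>0$, then $Y(0)=0$, and hence $\mu_t(\{0\})\ge\mu_s(\{0\})$. The same holds at the end point $1$.

It follows that there are $t_0$ and $c>0$ such that, for $t\ge t_0$, either $\mu_t(\partial S)=0$ or $\mu_t(\partial S)\ge c$. Since $\mu_*(\partial S)=0$, the second alternative is impossible in a small ball around $\mu_*$. So for $t\ge t_0$ and $\mu_t$ in this ball, $\pair{\mu_t}{\Pi v[\mu_t]}=\pair{\mu_t}{v[\mu_t]}=0$. Thus $\phi(x)=x$ is locked.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rough}]
For $R,j\in\N$, let $\mathcal G_{R,j}$ be the set of pairs for which every solution in $\CM_R$ has $\diam\omega\le1/j$. Smooth pairs are dense. By the proof of Theorem~\ref{thm:V}, the smooth pairs that satisfy (H1) and (H2) on $\CM_R$ are dense too. Convergence of pairs in $C^r$ implies convergence of $\Psi[\nu]$ in $C^1(S)$, uniformly on $\CM_R$. By the second part of Proposition~\ref{prop:crit}, each of these smooth pairs is therefore an interior point of $\mathcal G_{R,j}$. So $\bigcap_{R,j}\mathcal G_{R,j}$ is residual. For pairs in this set all solutions converge, and the limits are stationary by Lemma~\ref{lem:omega}.
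\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
For every $\mu$ we have $\partial_a\Psi[\mu]=l\,c_ax_a^{l-1}+{}$terms of lower degree. By Lemma~\ref{lem:mult}(ii), the free version of (H1) holds with $N=(l-1)^d$. For fixed masses, the equations
\[
\partial_aV(x_i)+\sum_jm_j\,\partial_{x_a}W(x_i,x_j)=0\qquad(i\le n,\ a\le d)
\]
have the same form, in $nd$ unknowns. So they have finitely many solutions, which is the free version of (H2).

If $d=1$ and $\Pi$ is used, the critical set contains in addition the two end points. To verify (H2), fix the atoms at the end points and apply the same argument to the remaining ones. In both cases Proposition~\ref{prop:crit} gives the result.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that convergence to finitely many clusters is the generic long-term behaviour of \eqref{eq:main} for smooth gradient velocities, from all initial measures. We comment on the genericity assumption (\S\ref{sec:gen}) and on the boundary conditions (\S\ref{sec:bd}), and we list some open problems (\S\ref{sec:future}).

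\subsection{The role of genericity}\label{sec:gen}

Some potentials must be excluded in Theorem~\ref{thm:V}. For $U=0$ and constant $V$, every measure is stationary, so the limit need not be a sum of Dirac masses. Convergence itself can fail too. There are smooth functions in the plane with a gradient trajectory that accumulates on a circle \cite[Chapter~1]{PdM82}, and a Dirac mass follows such a trajectory.

The exceptional set has infinite codimension, in the following sense. Let $U$ depend smoothly on finitely many parameters in a cube. Step~1 of the proof of Theorem~\ref{thm:V} uses only compactness, and Step~2 acquires finitely many extra variables. So one open and dense set $\CO$ serves for all parameter values. Since $U$ may contain a term that does not depend on $\mu$, any such family of external potentials can be moved entirely into the good set by an arbitrarily small translation.

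No rate of convergence can hold uniformly in the initial measure. Already for $U=0$, a Dirac mass that starts near a nondegenerate maximum of $V$ takes arbitrarily long to leave it.

\subsection{Generality of the boundary conditions}\label{sec:bd}

Absorption enters the proofs only through \eqref{eq:loss}. Hence the results apply equally to absorption in a boundary layer and to absorption on the boundary alone, although \cite[\S5.1]{EHM16} shows that the latter is harder for well-posedness.

One natural case is not covered: a wall in dimension $d\ge2$ that stops mass without absorbing it. Any distribution of mass can then rest on the part of the wall where the velocity points outwards. So the limit need not be a finite sum of Dirac masses, and a different finiteness argument would be required.

\subsection{Future directions}\label{sec:future}

Theorem~\ref{thm:V} applies to every smooth radial kernel, but with a generic external potential. Theorem~\ref{thm:W} needs no external potential, but its generic kernels are not radial when $d\ge2$. Our method does not reach radial kernels with $V=0$ in higher dimension, where stationary states can be supported on spheres. It also does not reach singular repulsion, for which stationary states can have a density.

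It would also be useful to know which limits are selected by absolutely continuous initial data, and how fast they are approached. The cluster masses vary in a continuum, so a solution may end at a state in which a cluster is only marginally stable. A theory of rates will have to take such states into account.

\end{document}
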